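\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=17.0cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\fluct}{\mathrm{fluct}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Fluctuations in Polyanalytic Ginibre ensembles: a short proof]{A short proof of the central limit theorem for Polyanalytic Ginibre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

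\begin{abstract}
Haimi and Wennman proved that smooth linear statistics of the Polyanalytic Ginibre ensembles have Gaussian fluctuations, with a variance made up of a bulk term and a boundary term. We give a short and self-contained proof. It needs no cumulants and no kernel asymptotics near the boundary, and it does not assume the analytic case, due to Rider and Vir\'ag. The idea is to split the test function according to the sign of its angular frequencies. One half does not feel the boundary, and the other half is its complex conjugate. The pure and the full ensembles are treated at once, and the Laplace transform is obtained with an error $O(n^{-1/2})$.
\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of a complex Gaussian matrix are distributed like non-interacting fermions in the lowest Landau level of a planar magnetic field. If the fermions may occupy higher levels, one obtains the \emph{Polyanalytic Ginibre ensembles} of Haimi and Hedenmalm \cite{HH}. The purpose of this note is to simplify the proof of the central limit theorem for these processes.

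Put $dA=\pi^{-1}dx\,dy$ and $d\mu_n=e^{-n|z|^2}dA$, and consider the spaces
\[
\Pol_{n,q}=\mathrm{span}\{\bar z^rz^j:\ 0\le j<n,\ 0\le r<q\}\subset L^2(\mu_n),\qquad \Pol_{n,0}=\{0\}.
\]
Fix integers $0\le p<q$. The space $V=\Pol_{n,q}\ominus\Pol_{n,p}$ has dimension $N=(q-p)n$. Its reproducing kernel $K$ defines a random configuration $\lambda_1,\dots,\lambda_N$ with law
\[
\frac1{N!}\det[K(z_i,z_j)]_{1\le i,j\le N}\,d\mu_n(z_1)\cdots d\mu_n(z_N),
\]
which describes $n$ particles in each of the Landau levels $p,\dots,q-1$. The ensemble of \emph{pure type} is the case $p=q-1$, and the ensemble of \emph{full type} is the case $p=0$. For a test function $g$, set
\[
\trace_n g=\sum_{j=1}^N g(\lambda_j),\qquad \fluct_n g=\trace_n g-\E\,\trace_n g .
\]
The limiting variance involves the two seminorms
\[
\|g\|_{H^1(\D)}^2=\int_\D|\bar\partial g|^2\,dA,\qquad
\|g\|_{H^{1/2}(\partial\D)}^2=\sum_{k\in\mathbb Z}|k|\,|\hat g(k)|^2,
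\]
where $\D$ is the unit disk and $\hat g(k)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta})e^{-ik\theta}d\theta$.

\begin{thm}\label{main}
Let $g\in C_0^\infty(\C)$ be real-valued, and put
\[
\sigma^2=(q+p)\,\|g\|_{H^1(\D)}^2+\frac{q-p}2\,\|g\|_{H^{1/2}(\partial\D)}^2 .
\]
Then, uniformly for $t$ in bounded subsets of $\mathbb R$,
\begin{equation}\label{eq:main}
\log\E\,e^{t\,\fluct_n g}=\tfrac12\sigma^2t^2+O(n^{-1/2}),
\end{equation}
and $\fluct_n g\to N(0,\sigma^2)$ in distribution as $n\to\infty$. In particular, the limiting variances for the pure type and for the full type are, respectively,
\[
(2q-1)\|g\|_{H^1(\D)}^2+\tfrac12\|g\|_{H^{1/2}(\partial\D)}^2
\qquad\text{and}\qquad
q\Big(\|g\|_{H^1(\D)}^2+\tfrac12\|g\|_{H^{1/2}(\partial\D)}^2\Big).
\]
\end{thm}

Convergence in distribution for these two types is the theorem of Haimi and Wennman \cite[Theorem 1.1]{HW}, and the case $q=1$ goes back to Rider and Vir\'ag \cite{RV}. The error term and the other values of $p$ are by-products of our argument. The argument also accounts for the coefficients in $\sigma^2$. Only the two transitions that lead out of the occupied levels contribute, namely $q-1\to q$ and $p\to p-1$. They carry the weights $q$ and $p$. The bulk term receives the sum of the weights, and the boundary term their difference.

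The proof in \cite{HW} expands the cumulants, reduces them to cyclic integrals of the Ginibre kernel, and estimates these over several regions of $\C^k$. It then appeals to identities from \cite{AHM11} and to the theorem of \cite{RV}, which rests on a combinatorial analysis of its own. Jung and Sato \cite{JS} have recently adapted this strategy to a deformed model.

We compute instead the first derivative of the left-hand side of \eqref{eq:main}. This is a linear functional evaluated at $g$. We write $g=u+\bar u$, where $u$ has no positive angular frequencies, and it is then enough to evaluate the functional at $u$. Multiplication by $u$ cannot raise the angular momentum, so it essentially cannot move a particle across the edge of the disk (Proposition \ref{prop:edge}). What remains involves only the kernels of the complete Landau levels. These are explicit, and Taylor's formula is all that is needed to handle them. The boundary term of the variance appears at the very end, from Stokes' theorem.

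Several ingredients are borrowed. Differentiating the Laplace transform is the method of Johansson \cite{J}. Ameur, Hedenmalm and Makarov \cite{AHM15} combined it with Ward identities for random normal matrices, and they too decompose the test function, into parts that are analytic or antianalytic outside the droplet. Separating positive from negative frequencies is the Wiener--Hopf device from the theory of Toeplitz determinants \cite{W}; see \cite{BD} for its use with one-dimensional point processes. The work closest to ours is that of Deleporte and Lambert \cite{DL}, on general droplets in the lowest Landau level. Their bulk argument \cite[Section 4]{DL} rests on commutator estimates and on the adjoint of the operator $R-P$ below. They treat the edge separately, by semiclassical analysis, and join the two regions by a decorrelation estimate. Our point is that, for the disk, the angular splitting makes those last two steps unnecessary, in every Landau level. No result from these papers is used in the proof.

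Section \ref{sec:prelim} recalls the ladder operators and proves the circular law. Section \ref{sec:laplace} contains the splitting of $g$ and an exact formula for the derivative of the Laplace transform. Three operator estimates are established in Section \ref{sec:est}, and Section \ref{sec:proof} combines them to prove Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The Wirtinger derivatives are denoted by $\partial$ and $\bar\partial$. Operators act on $L^2(\mu_n)$, and a function is identified with the operator of multiplication by it. We write $[A,B]=AB-BA$. The symbol $\|\cdot\|$ stands for the norm of a vector or of an operator, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. We use freely that $|\Tr AB|\le\|A\|_\HS\|B\|_\HS$, and that $\|AB\|_\HS$ and $\|BA\|_\HS$ are at most $\|A\|\,\|B\|_\HS$.

The parameter $t$ ranges over a fixed bounded interval. Implied constants may depend on this interval, on the Landau levels involved and on the $C^2$ norms of the test functions. They never depend on $n$, on $t$, or on the indices $j,k$ below.

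\subsection{Spaces of polyanalytic polynomials}
The facts in this subsection are standard; compare \cite{HH}. On polynomials in $z$ and $\bar z$, consider the operators $a=n^{-1/2}\partial$ and $b=n^{-1/2}\bar\partial$. Their adjoints in $L^2(\mu_n)$ are
\[
a^*=\sqrt n\,z-b,\qquad b^*=\sqrt n\,\bar z-a .
\]
We have $[a,a^*]=[b,b^*]=I$, and $a,a^*$ commute with $b,b^*$. Since $a1=b1=0$ and $\|1\|^2=1/n$, the complex Hermite polynomials
\[
e_{j,r}=\sqrt{\frac n{j!\,r!}}\;(b^*)^r(a^*)^j1,\qquad j,r\ge0,
\]
are orthonormal. The identities $\sqrt n\,z=a^*+b$ and $\sqrt n\,\bar z=a+b^*$ give
\begin{equation}\label{eq:rec}
\sqrt n\,z\,e_{j,r}=\sqrt{j+1}\,e_{j+1,r}+\sqrt r\,e_{j,r-1},\qquad
\sqrt n\,\bar z\,e_{j,r}=\sqrt j\,e_{j-1,r}+\sqrt{r+1}\,e_{j,r+1},
\end{equation}
where terms with a negative index are zero. Each $e_{j,r}$ is a linear combination of the monomials $z^{j-m}\bar z^{r-m}$, $0\le m\le\min(j,r)$. Hence
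\begin{equation}\label{eq:rot}
e_{j,r}(e^{i\theta}z)=e^{i(j-r)\theta}e_{j,r}(z),
\end{equation}
and, by counting dimensions, the $e_{j,r}$ with $j<n$ and $p\le r<q$ form an orthonormal basis of $V$.

Let $\Pi_r$ be the orthogonal projection onto the $r$th Landau level, that is, the closed span of $\{e_{j,r}:j\ge0\}$. Its kernel is
\begin{equation}\label{eq:kernel}
\Pi_r(z,w)=\sum_{j\ge0}e_{j,r}(z)\overline{e_{j,r}(w)}=n\,L_r(n|z-w|^2)\,e^{nz\bar w},
\end{equation}
where $L_r(x)=\sum_{m=0}^r\binom rm(-x)^m/m!$ is the Laguerre polynomial. For $r=0$ this is the exponential series. Applying $(b^*)^r/\sqrt{r!}$ in $z$ and its complex conjugate in $w$ multiplies $ne^{nz\bar w}$ by $(\bar\zeta-\partial_\zeta)^r(-\zeta)^r/r!=L_r(|\zeta|^2)$, where $\zeta=\sqrt n(z-w)$. This gives the general case.

We shall compare the two projections
\[
P=\text{the orthogonal projection onto }V,\qquad \Pi=\Pi_p+\dots+\Pi_{q-1}.
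\]
Note that $P\Pi=\Pi P=P$ and $\|P\|_\HS=\sqrt N=O(n^{1/2})$.

\subsection{The circular law}
The next lemma is known \cite{HH,AGR}. We include a quick proof, which is an instance of the bathtub principle.

\begin{lemma}\label{lem:circ}
For fixed $r$ and bounded measurable $f$,
\[
\frac1n\sum_{j<n}\langle fe_{j,r},e_{j,r}\rangle=\int_\D f\,dA+O(n^{-1/2}\|f\|_\infty).
\]
\end{lemma}

\begin{proof}
The left-hand side is $\int f\rho\,dA$, where $\rho=n^{-1}e^{-n|z|^2}\sum_{j<n}|e_{j,r}|^2$ is a probability density. By \eqref{eq:kernel} we have $\rho\le1$, and by \eqref{eq:rec},
\[
\int|z|^2\rho\,dA=\frac1{n^2}\sum_{j<n}(j+1+r)=\int_\D|z|^2dA+\frac{2r+1}{2n}.
\]
Since $0\le\rho\le1$, the product $(|z|^2-1)(\rho-1_\D)$ is nonnegative, and we have just shown that its integral is $O(n^{-1})$. Thus the integral of $|\rho-1_\D|$ over the set where $\big||z|^2-1\big|>n^{-1/2}$ is $O(n^{-1/2})$. The remaining annulus has measure $2n^{-1/2}$, and $|\rho-1_\D|\le1$ there.
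\end{proof}

\section{The Laplace transform}\label{sec:laplace}

From now on, $g\in C_0^\infty(\C)$ is real-valued. Define
\[
g_m(z)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}z)e^{-im\theta}\,d\theta,\qquad
u=\tfrac12g_0+\sum_{m<0}g_m .
\]

\begin{lemma}\label{lem:split}
We have $u\in C_0^\infty(\C)$ and $g=u+\bar u$. Moreover,
\begin{equation}\label{eq:tri}
\langle ue_{j,r},e_{k,s}\rangle=0\qquad\text{whenever } k-s>j-r .
\end{equation}
\end{lemma}

\begin{proof}
The functions $g_m$ are smooth and supported in a common disk. Two integrations by parts in $\theta$ show that any fixed derivative of $g_m$ is $O(m^{-2})$, uniformly in $z$. Hence $u\in C_0^\infty(\C)$. Fourier inversion gives $g=\sum_m g_m$, and $\overline{g_m}=g_{-m}$, so $g=u+\bar u$. Finally, $g_m(e^{i\theta}z)=e^{im\theta}g_m(z)$. By \eqref{eq:rot} and the rotation invariance of $\mu_n$, the function $g_me_{j,r}$ is orthogonal to $e_{k,s}$ unless $k-s=j-r+m$. Only $m\le0$ occurs in $u$.
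\end{proof}

Let $M$ be the restriction of $Pe^{tg}P$ to $V$. It is Hermitian and bounded below by $e^{-|t|\,\|g\|_\infty}$, so $\|M^{-1}\|=O(1)$. Define an operator on $L^2(\mu_n)$ by
\[
R=M^{-1}Pe^{tg}.
\]
Then $RP=P$, and therefore
\begin{equation}\label{eq:R}
R-P=(R-P)(I-P)=M^{-1}Pe^{tg}(I-P).
\end{equation}

\begin{prop}\label{prop:exact}
The function $F(t)=\log\E\,e^{t\,\fluct_n g}$ satisfies
\[
F'(t)=2\re\Tr\big((R-P)\,uP\big).
\]
\end{prop}

\begin{proof}
If $\varphi_1,\dots,\varphi_N$ is an orthonormal basis of $V$, then $\det[K(z_i,z_j)]=|\det[\varphi_i(z_j)]|^2$. Expanding the two determinants and integrating, we get Andr\'eief's identity
\[
\E\,e^{t\,\trace_n g}=\det[\langle e^{tg}\varphi_i,\varphi_j\rangle]=\det M .
\]
The logarithmic derivative of $\det M$ is $\Tr(M^{-1}Pe^{tg}gP)=\Tr(RgP)$, and its value at $t=0$ is $\E\,\trace_n g=\Tr(PgP)$. Thus $F'(t)=\ell(g)$, where
\[
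\ell(f)=\Tr\big((R-P)fP\big)=\Tr(M^{-1}\cdot Pe^{tg}fP)-\Tr(PfP).
\]
The functional $\ell$ is linear. It is real for real $f$, because the product of two Hermitian matrices has real trace. Hence $\ell(g)=\ell(u)+\ell(\bar u)=2\re\ell(u)$.
\end{proof}

\section{Estimation of the operators}\label{sec:est}

The first estimate says that taking the commutator with a Landau projection is approximately a first order differentiation. We denote by $[z,\Pi_r]$ and $[\bar z,\Pi_r]$ the integral operators with kernels $(z-w)\Pi_r(z,w)$ and $(\bar z-\bar w)\Pi_r(z,w)$. On polynomials they agree with the usual commutators.

\begin{lemma}\label{lem:taylor}
Let $f$ be a smooth function with finite $C^2$ norm. Then
\begin{gather}
\|[f,\Pi_r]\|=O(n^{-1/2}),\label{eq:first}\\
\big\|[f,\Pi_r]-(\partial f)[z,\Pi_r]-(\bar\partial f)[\bar z,\Pi_r]\big\|=O(n^{-1}),\label{eq:second}
\end{gather}
and the same holds with $\Pi$ in place of $\Pi_r$. Furthermore,
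\begin{equation}\label{eq:offdiag}
\langle fe_{j,r},e_{k,s}\rangle=O(n^{-1/2})\qquad\text{if } r\ne s .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $[f,\Pi_r]$ is $(f(z)-f(w))\Pi_r(z,w)$. By Taylor's formula, the operators in \eqref{eq:first} and \eqref{eq:second} have kernels bounded by $C|z-w|^m|\Pi_r(z,w)|$, with $m=1$ and $m=2$ respectively. Pass to $L^2(dA)$ by the unitary map $h\mapsto he^{-n|z|^2/2}$. By \eqref{eq:kernel}, such an operator is then dominated by convolution with
\[
Cn|z|^m\,|L_r(n|z|^2)|\,e^{-n|z|^2/2}.
\]
The integral of this function is a constant times $n^{-m/2}$, so Young's inequality gives both bounds. Summing over $r$ gives them for $\Pi$. If $r\neq s$, the left-hand side of \eqref{eq:offdiag} equals $\langle[f,\Pi_r]e_{j,r},e_{k,s}\rangle$, and \eqref{eq:first} applies.
\end{proof}

The second estimate is a Lipschitz bound for the variance, of a familiar kind (compare \cite{JS}).

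\begin{lemma}\label{lem:lip}
If $f$ is bounded and has Lipschitz constant $\Lip(f)$, then $\|(I-P)fP\|_\HS\le\sqrt q\,\Lip(f)$.
\end{lemma}

\begin{proof}
For $f$ of at most linear growth, the identity $K(z,z)=\int|K(z,w)|^2d\mu_n(w)$ gives
\[
\|(I-P)fP\|_\HS^2=\|fP\|_\HS^2-\|PfP\|_\HS^2=\frac12\iint|f(z)-f(w)|^2|K(z,w)|^2d\mu_n(z)\,d\mu_n(w).
\]
The last expression is at most $\Lip(f)^2$ times its value for the function $\bar z$. That value is $q$. Indeed, by \eqref{eq:rec}, the operator $(I-P)\bar z$ maps $e_{j,q-1}$ to $\sqrt{q/n}\,e_{j,q}$ for $j<n$, and it annihilates the other basis vectors of $V$.
\end{proof}

The third estimate removes the boundary from the problem. It is here that the choice of $u$ matters.

\begin{prop}\label{prop:edge}
We have $\|(\Pi-P)uP\|_\HS=O(n^{-1/2})$.
\end{prop}

\begin{proof}
The square of this norm is the sum of $|\langle ue_{j,r},e_{k,s}\rangle|^2$ over $j<n\le k$ and $p\le r,s<q$. By \eqref{eq:tri}, a term vanishes unless $0<k-j\le s-r$. This forces $s\ne r$ and $n-q<j<n\le k<n+q$. So at most $q^4$ terms are nonzero, and each of them is $O(n^{-1})$ by \eqref{eq:offdiag}.
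\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in C_0^\infty(\C)$, consider the Hankel operator
\[
H_f=(I-\Pi)fP=[f,\Pi]P .
\]
By \eqref{eq:first}, we have $\|H_f\|_\HS\le\|[f,\Pi]\|\,\|P\|_\HS=O(1)$.

\emph{Step 1: $F'$ is asymptotically linear.}
By \eqref{eq:R} and Lemma \ref{lem:lip} applied to $e^{tg}$, we have $\|R-P\|_\HS=O(1)$. Using \eqref{eq:R} again, and then $I-P=(I-\Pi)+(\Pi-P)$, we get
\[
(R-P)uP=(R-P)(I-P)uP=R(I-\Pi)H_u+(R-P)(\Pi-P)uP .
\]
The last term has trace $O(n^{-1/2})$, by Proposition \ref{prop:edge}.

Next, \eqref{eq:second} applied to $e^{tg}$ and to $g$ yields the chain rule
\[
[\Pi,e^{tg}]=te^{tg}[\Pi,g]+E,\qquad \|E\|=O(n^{-1}).
\]
Since $Pe^{tg}(I-\Pi)=P[\Pi,e^{tg}]$ and $P[\Pi,g]=H_g^*$, it follows that
\[
R(I-\Pi)=tR[\Pi,g]+M^{-1}PE=tH_g^*+t(R-P)[\Pi,g]+M^{-1}PE .
\]
The last two terms are $O(n^{-1/2})$ in Hilbert--Schmidt norm: the first by \eqref{eq:first}, and the second because $\|P\|_\HS=O(n^{1/2})$. We multiply by $H_u$ and take the trace. Proposition \ref{prop:exact} now gives
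\begin{equation}\label{eq:linear}
F'(t)=2t\re\Tr(H_g^*H_u)+O(n^{-1/2}).
\end{equation}

\emph{Step 2: the slope.}
Let $j<n$ and $p\le r<q$. By \eqref{eq:rec},
\[
[z,\Pi]e_{j,r}=\delta_{r,p}\sqrt{p/n}\;e_{j,p-1},\qquad
[\bar z,\Pi]e_{j,r}=\delta_{r,q-1}\sqrt{q/n}\;e_{j,q}.
\]
Hence \eqref{eq:second} shows that, up to an error of norm $O(n^{-1})$,
\[
H_fe_{j,r}=\delta_{r,p}\sqrt{p/n}\,(\partial f)\,e_{j,p-1}+\delta_{r,q-1}\sqrt{q/n}\,(\bar\partial f)\,e_{j,q}.
\]
We insert this in $\Tr(H_g^*H_u)=\sum_{j,r}\langle H_ue_{j,r},H_ge_{j,r}\rangle$, a sum of $N=O(n)$ terms. The errors contribute $O(n^{-3/2})$ to each term. So do the mixed products of $e_{j,p-1}$ and $e_{j,q}$, by \eqref{eq:offdiag}. Thus, by Lemma \ref{lem:circ},
\begin{align*}
\Tr(H_g^*H_u)&=\frac1n\sum_{j<n}\Big(p\,\big\langle(\partial u)e_{j,p-1},(\partial g)e_{j,p-1}\big\rangle+q\,\big\langle(\bar\partial u)e_{j,q},(\bar\partial g)e_{j,q}\big\rangle\Big)+O(n^{-1/2})\\
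&=\int_\D\Big(p\,\partial u\,\overline{\partial g}+q\,\bar\partial u\,\overline{\bar\partial g}\Big)dA+O(n^{-1/2}).
\end{align*}
Put $\xi=\bar\partial u$ and $\eta=\overline{\partial u}$, so that $\xi+\eta=\bar\partial g=\overline{\partial g}$. Twice the real part of the integrand equals
\[
2\re\big[(q\xi+p\eta)\overline{(\xi+\eta)}\big]=(q+p)|\bar\partial g|^2+(q-p)\big(|\bar\partial u|^2-|\partial u|^2\big).
\]
On the unit circle, $\hat u(k)=\hat g(k)$ for $k<0$ and $\hat u(k)=0$ for $k>0$. By Stokes' theorem and Parseval's identity,
\[
\int_\D\big(|\bar\partial u|^2-|\partial u|^2\big)dA=-\frac1{2\pi i}\int_{\partial\D}\bar u\,du=\sum_{k<0}|k|\,|\hat g(k)|^2=\tfrac12\|g\|_{H^{1/2}(\partial\D)}^2 .
\]
We conclude that $2\re\Tr(H_g^*H_u)=\sigma^2+O(n^{-1/2})$.

Together with \eqref{eq:linear}, this gives $F'(t)=\sigma^2t+O(n^{-1/2})$. Since $F(0)=0$, integration in $t$ yields \eqref{eq:main}. Finally, if moment generating functions converge at every real $t$ to the moment generating function of a given law, then the random variables converge to that law in distribution \cite{C}. Hence $\fluct_n g\to N(0,\sigma^2)$.
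\end{proof}

\end{document}
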